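\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\text{Prob}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof that prime number races can be highly biased}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli proved that the logarithmic density of the race between quadratic non-residues and residues modulo $q$ can be arbitrarily close to $1$ without being equal to $1$. He assumed the Generalized Riemann Hypothesis and a bound on multiplicities of zeros. Under a linear independence hypothesis he also showed that these densities have closure $[\frac12,1]$. We give a short proof of both results from textbook facts. It is built on the single sum over zeros $\sum_\gamma 2a/(a^2+\gamma^2)$, which we evaluate where the Dirichlet series converge absolutely. Its size near $a=\frac12$ gives the variance of the race, and its growth as $a\to\infty$ forces the density to be less than $1$.
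\end{abstract}
\maketitle

\section{Introduction and statement of results}

The first prime number race appears in Chebyshev's 1853 letter to Fuss, according to which the class $3 \bmod 4$ usually holds more primes than the class $1\bmod 4$. Rubinstein and Sarnak \cite{RS} measured biases of this kind by the \emph{logarithmic density}
$$ \delta(P):=\lim_{N\to\infty}\frac1{\log N}\sum_{\substack{j\le N\\ j\in P}}\frac1j \qquad (P\subset\mathbb N). $$
The corresponding lower and upper limits are written $\underline\delta(P)$ and $\overline\delta(P)$. Two hypotheses are customary in the subject.

The \textbf{Generalized Riemann Hypothesis} (GRH) asserts that each non-trivial zero of a Dirichlet $L$-function has the form $\frac12+i\gamma$ with $\gamma$ real.

The \textbf{Linear Independence Hypothesis} (LI) asserts that for each $q$, the ordinates $\gamma\ge0$ of the non-trivial zeros of $\prod_{\chi\bmod q}L(s,\chi)$, listed with multiplicity, are linearly independent over $\mathbb Q$.

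For $q\ge3$, let $R$ be the group of squares in $(\Z/q\Z)^\times$, let $\rho(q)\geq 2$ be its index, and let $NR$ be its complement. Write $\pi(x;q,R)$ and $\pi(x;q,NR)$ for the numbers of primes $p\le x$ in these two sets of classes. We denote by $\delta(q;NR,R)$ the logarithmic density of the set of integers $x$ such that
$$ \pi(x;q,NR)>(\rho(q)-1)\,\pi(x;q,R), $$
and we use $\underline\delta$ and $\overline\delta$ in the same way. Rubinstein and Sarnak showed under GRH and LI that this density tends to $\frac12$ along prime moduli. Fiorilli \cite[Theorems 1.1 and 1.2]{Fi} discovered that moduli with many prime factors behave very differently. Our purpose is to give a simpler proof of his two theorems.

\begin{theorem}[Fiorilli]\label{theorem with LI}
Assume GRH and LI. The density $\delta(q;NR,R)$ exists for all $q\ge 3$, and for each $\epsilon>0$ some modulus $q$ satisfies
\begin{equation}\label{equation close to one}
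1-\epsilon<\delta(q;NR,R)<1.
\end{equation}
Every $\eta\in[\frac12,1]$ is the limit of $\delta(q;NR,R)$ along a sequence of moduli, and
$$ \overline{\{\delta(q;NR,R):q\ge3\}}=\Big[\frac12,1\Big]. $$
\end{theorem}

In the second theorem LI is replaced by a condition on multiplicities. Let $Z(q)$ be the multiset of non-trivial zeros of $\prod_\chi L(s,\chi)$, where $\chi$ runs over the non-principal real characters modulo $q$. Let $m(q)\le\infty$ be the supremum of the multiplicities of its non-real elements.

\begin{theorem}[Fiorilli]\label{theorem without LI}
Assume GRH. There is an absolute constant $C>0$ such that for all $q\ge3$,
\begin{equation}\label{equation two bounds}
1-C\,\frac{m(q)\log q}{\rho(q)}\le\underline\delta(q;NR,R)\le\overline\delta(q;NR,R)<1.
\end{equation}
In particular, if $m(q)=o(\rho(q)/\log q)$ along a sequence of moduli, then for each $\epsilon>0$ some $q$ satisfies $1-\epsilon<\underline\delta(q;NR,R)\le\overline\delta(q;NR,R)<1$.
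\end{theorem}

The explanation of these results is Fiorilli's, and we keep it. Under LI the race has mean $\rho(q)-1$, while its variance is only $O(\rho(q)\log q)$. A second moment inequality then produces densities near $1$, and a central limit theorem together with Bertrand's postulate produces the intermediate values.

In \cite{Fi} this plan is carried out with a limiting distribution, whose first two moments are identified by means of a fourth moment and an upper bound for its tails. The inequality $\overline\delta<1$ is referred to an analogue of the lower bound for tails in \cite[Theorem 1.2]{RS}; Devin \cite{De} later adapted that argument to general $L$-functions. The variance is evaluated with Littlewood's conditional bound for $\frac{L'}{L}(1,\chi)$, and the passage to the Gaussian uses estimates for Bessel functions and the Berry--Esseen inequality. Extensions to function fields and to number fields can be found in \cite{DM} and in \cite{FJ,BH}.

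We need none of the estimates just listed. Both bounds in \eqref{equation two bounds} come from the Cauchy--Schwarz inequality, applied to the positive and to the negative part of the error term itself. In both cases the required information on the zeros comes from one evaluation of $\sum_\gamma 2a/(a^2+\gamma^2)$, which uses only the trivial bound for $\frac{L'}L(\sigma,\chi)$ with $\sigma>1$. The same evaluation gives the asymptotic size of the variance. A single family of moduli, with one adjustable prime factor, then gives all of Theorem \ref{theorem with LI}.

\begin{remark}
Lemmas \ref{lemma approximation} and \ref{lemma random variable} are standard and go back to \cite{RS}. They are proved here so that no result on prime number races has to be quoted. Lemma \ref{lemma clt} is the usual proof of the central limit theorem. The use of the Hadamard product at real points to the right of $1$ is familiar from the work of Stark \cite{St}. Averaging an explicit formula against a positive kernel is an idea of Ingham \cite{In}, and transporting its behaviour near $x=1$ to large $x$ by almost periodicity goes back to Littlewood; Kaczorowski \cite{Ka} obtained positive lower densities in races in this way. Our contribution in Lemma \ref{lemma negative part} is to use a one-sided exponential kernel, for which the value at $x=1$ is given exactly by the sum already needed for the variance.
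\end{remark}

\begin{remark}
The heavier tools do give more precise error terms than ours, as well as quantitative tail bounds. These play no part in the statements of Theorems \ref{theorem with LI} and \ref{theorem without LI}.
\end{remark}

\section{Bounds without linear independence}\label{section without LI}

In this section we assume GRH and prove Theorem \ref{theorem without LI}. Put $n:=\rho(q)-1$. Sums over $\chi$ run over the $n$ non-principal real characters modulo $q$. Sums over $\gamma$ run over the ordinates of $Z(q)$, with multiplicity; these are symmetric about $0$. Define
$$ E(y):=\frac{\pi(e^y;q,NR)-n\,\pi(e^y;q,R)}{e^{y/2}/y},\qquad P_T(y):=n+\sum_{|\gamma|\le T}\frac{e^{i\gamma y}}{\frac12+i\gamma}. $$
The sign of $E(y)$ depends only on $\lfloor e^y\rfloor$, and $\log(j+1)-\log j=j^{-1}+O(j^{-2})$. Hence $\underline\delta(q;NR,R)$ and $\overline\delta(q;NR,R)$ are the lower and upper limits of $\frac1Y\operatorname{meas}\{y\in[1,Y]:E(y)>0\}$. We write $g^{\pm}:=\max(\pm g,0)$ and
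$$ M(g):=\lim_{Y\to\infty}\frac1Y\int_1^Yg(y)\,dy,\qquad \norm g^2:=\limsup_{Y\to\infty}\frac1Y\int_1^Y|g(y)|^2\,dy. $$

A uniform limit on $\R$ of trigonometric polynomials is called \emph{almost periodic}. We use the following basic properties of a real almost periodic function $g$ (see \cite[Chapter I]{Be}). The mean $M(g)$ exists and is invariant under translation; $f\circ g$ is almost periodic for every continuous $f:\R\to\R$; and $M(g)>0$ if $g$ is non-negative and not identically zero.

\begin{lemma}\label{lemma approximation}
For fixed $q$, we have $\norm{E-P_T}\to0$ as $T\to\infty$. Consequently, for every Lipschitz function $f:\R\to\R$ the mean of $f\circ E$ exists, and
\begin{equation}\label{equation transfer}
M(f\circ E)=\lim_{T\to\infty}M(f\circ P_T),\qquad \norm E=\lim_{T\to\infty}\norm{P_T}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $q$. By orthogonality, the function $w:=-\sum_\chi\chi$ equals $1$ on $NR$ and $-n$ on $R$. The explicit formula \cite[Chapter 19]{Da} states that for $x,U\ge2$,
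\begin{equation}\label{equation explicit formula}
\psi_w(x):=\sum_{j\le x}w(j)\Lambda(j)=\sum_{|\gamma|\le U}\frac{x^{\frac12+i\gamma}}{\frac12+i\gamma}+O\Big(\log x+\frac{x\log^2(xU)}U\Big).
\end{equation}
Moreover, each interval $[t,t+1]$ contains $O(\log(|t|+2))$ ordinates \cite[Chapter 16]{Da}. Integrating \eqref{equation explicit formula} and letting $U\to\infty$ therefore gives $\int_2^x\psi_w(t)\,dt\ll x^{3/2}$. Since $w(p^2)=-n$ for $p\nmid q$, the Prime Number Theorem yields
$$ \theta_w(x):=\sum_{p\le x}w(p)\log p=\psi_w(x)+n\sqrt x+o(\sqrt x). $$
Thus also $\int_2^x\theta_w(t)\,dt\ll x^{3/2}$, and a summation and an integration by parts give
$$ \sum_{p\le x}w(p)=\frac{\theta_w(x)}{\log x}+\int_2^x\frac{\theta_w(t)}{t\log^2t}\,dt=\frac{\theta_w(x)}{\log x}+O\Big(\frac{\sqrt x}{\log^2x}\Big). $$
Taking $U=e^Y\geq T\geq 2$, we conclude that for $1\le y\le Y$,
$$ E(y)-P_T(y)=\sum_{T<|\gamma|\le e^Y}\frac{e^{i\gamma y}}{\frac12+i\gamma}+o_{y\to\infty}(1)+O(Y^2e^{-Y/2}). $$
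The mean square of the error terms on $[1,Y]$ tends to $0$. We expand the square of the sum, use the bound $\frac1Y\int_1^Ye^{i\lambda y}dy\ll(1+|\lambda|)^{-1}$, and group the ordinates in unit intervals. This gives
$$ \norm{E-P_T}^2\ll\sum_{|\gamma|,|\gamma'|>T}\frac1{|\gamma\gamma'|(1+|\gamma-\gamma'|)}\ll\sum_{|\gamma|>T}\frac{\log^2|\gamma|}{\gamma^2}\ll\frac{\log^3T}T. $$
Finally, \eqref{equation transfer} follows from $|f\circ E-f\circ P_T|\ll_f|E-P_T|$ and the Cauchy--Schwarz and triangle inequalities.
\end{proof}

We now come to the sum on which the whole argument rests. For $a\ge\frac12$ set
$$ S(a):=\sum_\gamma\frac{2a}{a^2+\gamma^2},\qquad V:=S(\tfrac12)=\sum_\gamma\frac1{\frac14+\gamma^2}. $$
We denote by $\chi^*$ the primitive character inducing $\chi$, and by $d_\chi\le q$ its conductor.

\begin{lemma}\label{lemma sum over zeros}
For fixed $q$, we have $S(a)\to\infty$ as $a\to\infty$. Moreover, with an absolute implied constant,
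\begin{equation}\label{equation variance}
V=\sum_\chi\log d_\chi+O\big(n\sqrt{\log q}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\frac12+h$ with $h>0$. By the Hadamard product \cite[Chapter 12]{Da}, the sum of $2\Re\frac1{1+h-z}$ over the non-trivial zeros $z$ of $L(s,\chi^*)$ equals
$$ \log\frac{d_\chi}\pi+\frac{\Gamma'}\Gamma\Big(\frac{1+h+\nu_\chi}2\Big)+2\frac{L'}L(1+h,\chi^*), \qquad \nu_\chi:=\frac{1-\chi(-1)}2. $$
The second term is $\log(1+h)+O(1)$, and the third is at most $2\sum_j\Lambda(j)j^{-1-h}\ll1/h$ in absolute value. Summing over $\chi$, we obtain
$$ S(\tfrac12+h)=\sum_\chi\log d_\chi+n\log(1+h)+O\Big(n+\frac nh\Big), $$
which proves the first claim. Since $1\le(a^2+\gamma^2)/(\frac14+\gamma^2)\le4a^2$, we also have
$$ \frac{S(a)}{2a}\le V\le2aS(a). $$
Hence $V=\sum_\chi\log d_\chi+O(nh\log q+n/h)$ for $h\le1$, and we choose $h=(\log q)^{-1/2}$.
\end{proof}

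The first claim of Lemma \ref{lemma sum over zeros} is enough to show that the residues sometimes lead.

\begin{lemma}\label{lemma negative part}
We have $M(E^-)>0$.
\end{lemma}

\begin{proof}
For $a>\frac12$, consider the average
$$ G_T(y):=\int_0^\infty ae^{-au}P_T(y-u)\,du=n+\sum_{|\gamma|\le T}\frac{a\,e^{i\gamma y}}{(\frac12+i\gamma)(a+i\gamma)}. $$
As $V<\infty$, the $G_T$ converge uniformly on $\R$ to a real almost periodic function $G$. By partial fractions,
$$ G(0)=n+\frac a{a-\frac12}\sum_\gamma\Re\Big(\frac1{\frac12+i\gamma}-\frac1{a+i\gamma}\Big)=n+\frac a{2a-1}\big(V-S(a)\big). $$
Lemma \ref{lemma sum over zeros} allows us to fix $a$ so large that $G(0)<0$. Then $G^-$ is almost periodic, non-negative and not identically zero, so $M(G^-)>0$.

On the other hand, $G_T^-(y)\le\int_0^\infty ae^{-au}P_T^-(y-u)\,du$. Since $P_T^-$ is bounded and its mean is invariant under translation, averaging over $y$ gives $M(G_T^-)\le M(P_T^-)$ by dominated convergence. Letting $T\to\infty$ and using \eqref{equation transfer}, we get $M(E^-)\ge M(G^-)>0$.
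\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem without LI}]
By the Cauchy--Schwarz inequality,
$$ \Big(\frac1Y\int_1^YE^\pm(y)\,dy\Big)^2\le\frac{\operatorname{meas}\{y\in[1,Y]:\pm E(y)>0\}}Y\cdot\frac1Y\int_1^YE(y)^2\,dy. $$
Taking lower limits, we find that
$$ M(E^+)^2\le\underline\delta(q;NR,R)\,\norm E^2,\qquad M(E^-)^2\le\big(1-\overline\delta(q;NR,R)\big)\norm E^2. $$
As $\norm E$ is finite, the second inequality and Lemma \ref{lemma negative part} give $\overline\delta(q;NR,R)<1$.

For the lower bound we may assume that $m(q)<\infty$. Let $m_\gamma$ be the multiplicity of $\frac12+i\gamma$ in $Z(q)$. The constant term of $P_T$ is $c:=n+2m_0\ge n$, so
$$ M(P_T)=c,\qquad \norm{P_T}^2=c^2+\sum_{0<|\gamma|\le T}\frac{m_\gamma}{\frac14+\gamma^2}\le c^2+m(q)V, $$
the sum being taken with multiplicity as always. By \eqref{equation transfer} we have $M(E^+)\ge M(E)=c$ and $\norm E^2\le c^2+m(q)V$. Therefore
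$$ \underline\delta(q;NR,R)\ge\frac{c^2}{c^2+m(q)V}\ge1-\frac{m(q)V}{n^2}. $$
This proves \eqref{equation two bounds}, because $V\ll n\log q$ by \eqref{equation variance} and $n\ge\rho(q)/2$.
\end{proof}

\section{A Gaussian limit}\label{section with LI}

We now assume both GRH and LI, and prove Theorem \ref{theorem with LI}. For $\gamma>0$, let the $\theta_\gamma$ be independent random variables, uniform on $[0,2\pi]$, and define
$$ X_q:=\sum_{\gamma>0}r_\gamma\cos\theta_\gamma,\qquad r_\gamma:=\frac2{\sqrt{\frac14+\gamma^2}}\le4. $$
By LI no ordinate is zero, so $\sum_{\gamma>0}r_\gamma^2=2V$ and the series converges in mean square. It is not empty, since $S(a)\to\infty$.

\begin{lemma}\label{lemma random variable}
The density $\delta(q;NR,R)$ exists, and $\delta(q;NR,R)=\P[X_q<n]\ge\frac12$.
\end{lemma}

\begin{proof}
Pairing $\gamma$ with $-\gamma$ gives $P_T(y)=n+\sum_{0<\gamma\le T}r_\gamma\cos(\gamma y-\varphi_\gamma)$, where $\varphi_\gamma:=\arg(\frac12+i\gamma)$. By LI and the Kronecker--Weyl theorem, the vector $(\gamma y-\varphi_\gamma)_{0<\gamma\le T}$ is equidistributed modulo $2\pi$. Hence for Lipschitz $f$, \eqref{equation transfer} gives
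$$ M(f\circ E)=\lim_{T\to\infty}\E\Big[f\Big(n+\sum_{0<\gamma\le T}r_\gamma\cos\theta_\gamma\Big)\Big]=\E[f(n+X_q)]. $$
The variable $X_q$ has no atoms, since its first term has none and is independent of the others. We may thus approximate the indicator function of $(0,\infty)$ from above and below by Lipschitz functions, and conclude that $\delta(q;NR,R)$ exists and equals $\P[X_q>-n]$. The lemma follows because $X_q$ is symmetric.
\end{proof}

\begin{lemma}\label{lemma clt}
For all real $\xi$ we have $\big|\E[e^{i\xi X_q/\sqrt V}]-e^{-\xi^2/2}\big|\le\xi^4/V$.
\end{lemma}

\begin{proof}
By Taylor's formula, for real $u$ both $\E[e^{iu\cos\theta_\gamma}]=\E[\cos(u\cos\theta_\gamma)]$ and $e^{-u^2/4}$ lie between $1-\frac{u^2}4$ and $1-\frac{u^2}4+\frac{u^4}{32}$. We take $u=\xi r_\gamma/\sqrt V$ and multiply over $\gamma>0$. Since $|\prod z_j-\prod z_j'|\le\sum|z_j-z_j'|$ for numbers of modulus at most $1$, the difference in question is at most
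$$ \frac{\xi^4}{32V^2}\sum_{\gamma>0}r_\gamma^4\le\frac{\xi^4}{2V^2}\sum_{\gamma>0}r_\gamma^2=\frac{\xi^4}V. $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem with LI}]
Fix $\kappa>0$. Let $q_k$ be the product of the first $k-1$ odd primes and of one prime $\ell_k$ with
$$ \exp(2^{k+1}/\kappa^2)<\ell_k\le2\exp(2^{k+1}/\kappa^2). $$
By Bertrand's postulate $\ell_k$ exists, and the other factors are less than $2^k$. So for large $k$ the modulus $q_k$ is odd and squarefree with $k$ prime factors, and $\log q_k=2^{k+1}/\kappa^2+O(k^2)$.

The real characters modulo $q_k$ are induced by the Jacobi symbols $(\frac{\cdot}{d})$ with $d\mid q_k$, and $(\frac{\cdot}{d})$ has conductor $d$. Hence $n=2^k-1$, and pairing $d$ with $q_k/d$ gives $\sum_\chi\log d_\chi=2^{k-1}\log q_k$. By \eqref{equation variance}, as $k\to\infty$ we have
$$ V\sim\frac{4^k}{\kappa^2},\qquad \frac n{\sqrt V}\longrightarrow\kappa. $$
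By Lemma \ref{lemma clt} and L\'evy's continuity theorem, $X_{q_k}/\sqrt V$ converges in distribution to a standard Gaussian. As the Gaussian distribution function is continuous, Lemma \ref{lemma random variable} gives
$$ \delta(q_k;NR,R)=\P\Big[\frac{X_{q_k}}{\sqrt V}<\frac n{\sqrt V}\Big]\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^\kappa e^{-t^2/2}\,dt. $$
When $\kappa$ ranges over $(0,\infty)$, this limit takes every value in $(\frac12,1)$. The endpoints $\frac12$ and $1$ are then limits along diagonal sequences. Finally, every density $\delta(q;NR,R)$ lies in $[\frac12,1)$, by Lemma \ref{lemma random variable} and Theorem \ref{theorem without LI}. This gives \eqref{equation close to one} and shows that the closure of the set of densities is exactly $[\frac12,1]$.
\end{proof}

\end{document}
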